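\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\bg}{\bar g}
\newcommand{\tg}{\tilde g}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bE}{\overline{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Positive energy theorems for Einstein--Maxwell data]{Positive Energy Theorems for Einstein--Maxwell Initial Data without the Spin Assumption}
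\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the inequality $\E\geq\sqrt{|\PP|^2+Q^2}$ between the energy, the momentum and the charge of an asymptotically flat end of a complete Einstein--Maxwell initial data set of any dimension $n\geq4$, under the dominant energy condition. The manifold need not be spin and the magnetic field is arbitrary. Charged matter, arbitrary other ends and a trapped boundary are allowed. This removes both the spin assumption and the purely electric assumption from the theorems of Raulot. The proof solves a warped Jang equation coupled to an equation for the warping factor.
\end{abstract}

\maketitle

\section{Introduction}

The dominant energy condition forces the ADM energy-momentum $(\E,\PP)$ of an asymptotically flat initial data set to satisfy $\E\geq|\PP|$. This goes back to Schoen and Yau \cite{SY} and Witten \cite{W}. For manifolds which are not spin, it was established in dimensions $n\leq7$ by Eichmair \cite{E2} and Eichmair, Huang, Lee and Schoen \cite{EHLS}. The dimension restriction has recently been lifted by Brendle and Wang \cite{BW1,BW2}; see also Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ} and Tsang \cite{Ts}.

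If the data carry a Maxwell field with total electric charge $Q$, the expected inequality is
\begin{equation}\label{main}
\E\geq\sqrt{|\PP|^2+Q^2}.
\end{equation}
In dimension three it was proved with spinors, magnetic field included, by Gibbons and Hull \cite{GH}, Gibbons, Hawking, Horowitz and Perry \cite{GHHP}, and Bartnik and Chru\'sciel \cite{BC}. Raulot \cite{R1} proved (\ref{main}) for $n\geq4$ under two restrictions: the manifold is spin, and the magnetic field vanishes.

Later work has relaxed these restrictions in special situations. For time-symmetric data, McCormick \cite{McC} removed the spin assumption by a conformal argument, and Oronzio \cite{Or} included a magnetic two-form on one-ended manifolds. Outside time symmetry, the closest result that we know of is in the OpenAI preprint \cite{O1}. There (\ref{main}) is deduced, together with a Penrose-type area bound and with no spin assumption, from a companion uncharged Penrose inequality. The data in that theorem are purely electric, satisfy $\Div E=0$, and have exactly one end and a nonempty trapped boundary. (Closed magnetic forms of compact support occur in \cite{O1} as an auxiliary class.)

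Here we prove (\ref{main}) with none of these restrictions. The data consist of a Riemannian manifold $(M^n,g)$, a symmetric tensor $K$, an electric vector field $E$ and a magnetic two-form $B$; the definitions are given in Section \ref{Def}.

\begin{theorem}\label{T1}
Let $(M^n,g,K,E,B)$, $n\geq4$, be a complete Einstein--Maxwell initial data set without boundary which satisfies the dominant energy condition (\ref{DEC}). Then $\E\geq\sqrt{|\PP|^2+Q^2}$ for every asymptotically flat end.
\end{theorem}

Nothing beyond completeness and (\ref{DEC}) is required of the other ends, and $B$ need not be closed. Equality holds for the boosted slices of the Majumdar--Papapetrou spacetimes, on which $\PP$, $Q$ and $B$ are all nonzero. These slices also show that the theorem cannot be obtained from the purely electric one by discarding $B$ (see Section \ref{Def}). To our knowledge, Theorem \ref{T1} is new even for spin manifolds.

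The result extends to data with black holes. For a boundary component $\Sigma$, let $\nu$ be the unit normal pointing into $M$, let $H=\Div_\Sigma\nu$, and put $\theta_\pm=H\pm\tr_\Sigma K$. We call $\Sigma$ future (resp.\ past) trapped if $\theta_+\leq0$ (resp.\ $\theta_-\leq0$).

\begin{theorem}\label{T2}
The conclusion of Theorem \ref{T1} remains true if $M$ has a compact boundary, each component of which is future trapped or past trapped.
\end{theorem}

Theorems 1, 2 and 3 of \cite{R1} are the cases in which $M$ is spin and $B=0$. The only positivity result that we take as an input is the following special case of the uncharged positive energy theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BW2}}]\label{TBW}
Let $(M^n,g,K)$, $n\geq4$, be an initial data set without boundary such that the complement of a compact set is diffeomorphic to the complement of a ball in $\RR^n$. Assume that $K$ has compact support, that $g=(1+\alpha r^{2-n})\delta+O_k(r^{3/2-n})$ for every $k$, and that
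$$\tfrac12\big(R-|K|^2+(\tr K)^2\big)>|\Div K-d\tr K|$$
everywhere. Then $\alpha\geq0$.
\end{theorem}

This is also contained in \cite{E2} if $n\leq7$, and follows from Witten's argument if $M$ is spin. Our constructions preserve the spin condition, so the recent preprints \cite{BW1,BW2} are needed for this input only when $n\geq8$ and $M$ is not spin.

We deform $g$ into $\tg=e^{2s}(g+e^{2\psi}df^2)$, where $f$ solves the generalized Jang equation of Bray and Khuri \cite{BK} with warping factor $e^\psi$. The formula of Section \ref{Formula} leads to the sharp inequality when $\psi=(n-2)s$, so the equations for $f$ and $s$ are coupled. Couplings of this kind were proposed for charged data, conditionally on their solvability, by Disconzi and Khuri \cite{DK} and by Khuri and Weinstein \cite{KW}. Combined graph and conformal deformations are also used in \cite{O1,O2}.

Two observations make our system solvable. First, if one gives up an arbitrarily small fraction of $Q$, the electric term can be switched off for large $|s|$. This bounds $s$ and leaves a spare term $|ds|^2$ in the scalar curvature. Second, the spare term pays for a small anisotropic change of the equation for $s$. We choose this change so that the second derivatives of $\psi$ cancel in the gradient estimate for $f$. The momentum is detected by letting $f$ grow linearly, so no boost of the data is needed. As in \cite{BW2}, we keep a capillary term in the Jang equation and remove its effect by the shielding principle of Lesourd, Unger and Yau \cite{LUY}.

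The system is solved in Section \ref{System} and the theorems are proved in Section \ref{Proofs}. We do not classify the data for which equality holds.

\section{Notations and definitions}\label{Def}

Throughout, $n\geq4$, $c_n=(n-1)(n-2)/2$, manifolds are connected and data are smooth. An {\it Einstein--Maxwell initial data set} $(M^n,g,K,E,B)$ is a Riemannian manifold with a symmetric $(0,2)$-tensor $K$, a vector field $E$ and a two-form $B$. Let $R$ be the scalar curvature of $g$ and set
$$\mu_0=\tfrac12\big(R-|K|^2+(\tr K)^2\big),\qquad J_0=\Div K-d\tr K.$$
The energy, current and charge densities of the matter are
$$\mu=\mu_0-c_n\big(|E|^2+|B|^2\big),\qquad J=J_0-2c_nB(\cdot,E),\qquad\varpi=(n-1)\Div E,$$
where $|B|^2=\sum_{i<j}B_{ij}^2$ in an orthonormal frame. The sign convention for $B$ plays no role. The {\it dominant energy condition} is
\begin{equation}\label{DEC}
\mu\geq\sqrt{|J|^2+\varpi^2}.
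\end{equation}
For $B=0$ these are the definitions of \cite{R1}.

An end $M_{\rm ext}$ is {\it asymptotically flat} if it has coordinates $x$, ranging over the exterior of a ball in $\RR^n$, such that with $r=|x|$
$$g_{ij}=\delta_{ij}+O_2(r^{-\tau}),\qquad K_{ij}=O_1(r^{-1-\tau}),\qquad E^i=O_1(r^{-1-\tau})$$
for some $\tau>(n-2)/2$, and such that the following limits exist:
\begin{gather*}
\E=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}r,\\
\PP_i=\frac1{(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\big(K_{ij}-(\tr K)g_{ij}\big)\frac{x^j}r,\qquad
Q=\frac1{\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}E^j\frac{x^j}r.
\end{gather*}
Here $S_r$ is the coordinate sphere with its Euclidean measure and $\omega_{n-1}$ is the area of the unit sphere. The limits exist under the usual assumption that $\mu_0$, $J_0$ and $\Div E$ are integrable on the end. We decrease $\tau$ if necessary and fix $\tau_0$ so that
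$$1\leq\tfrac{n-2}2<\tau<n-2,\qquad0<\tau_0<\min\{1,2\tau+2-n\}.$$
We write $M_\rho=M\setminus\{r>\rho\}$. We call $M$ {\it one-ended} if it has no boundary and the sets $M_\rho$ are compact. Since other ends are allowed in Theorems \ref{T1} and \ref{T2}, we may pass to the orientation cover and assume that $M$ is orientable.

Spacelike hypersurfaces of electrovacuum spacetimes give data with $\mu=0$, $J=0$ and $\varpi=0$. Consider for instance the Majumdar--Papapetrou metric
$$-U^{-2}dt^2+U^{2/(n-2)}\delta,\qquad U=1+\sum_jm_j|x-x_j|^{2-n},\qquad m_j>0,$$
whose Faraday form is a constant multiple of $dU^{-1}\wedge dt$. For $0<\lambda<1$, the slice $t=\lambda x^1$ is complete, and it is asymptotically flat after a linear change of coordinates. With $m=\sum m_j$ it has $\E=m/\sqrt{1-\lambda^2}$, $|\PP|=\lambda\E$ and $|Q|=m$, so equality holds in (\ref{main}). On this slice $B=v^\flat\wedge E^\flat$ for a vector field $v$ with $|v|<1$. Wherever $B\neq0$ we therefore have
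$$\mu_0-c_n|E|^2=c_n|B|^2<2c_n|B||E|=|J_0|,$$
and $(g,K,E)$ violates the purely electric energy condition.

The magnetic field will enter only through the next lemma. Define the {\it margin} of $(g,K,E)$ to be the continuous function
\begin{equation}\label{margin}
\dd=\min_{|v|\leq1}\Big\{\mu_0-J_0(v)-c_n\big(|E|^2-|v\wedge E|^2\big)-\sqrt{1-|v|^2}\,|\varpi|\Big\},
\end{equation}
where $|v\wedge E|^2=|v|^2|E|^2-g(v,E)^2$.

\begin{lemma}\label{Lmargin}
The dominant energy condition implies $\dd\geq0$.
\end{lemma}

\begin{proof}
The expression in braces equals
$$\mu-J(v)-\sqrt{1-|v|^2}\,|\varpi|+c_n|B-v^\flat\wedge E^\flat|^2,$$
which is nonnegative by (\ref{DEC}) and the Cauchy--Schwarz inequality.
\end{proof}

The same square is completed in \cite{O1}. From now on a {\it data set} is a quadruple $(M,g,K,E)$. We shall prove Theorems \ref{T1} and \ref{T2} with (\ref{DEC}) replaced by the weaker assumption $\dd\geq0$.

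We record the effect of the conformal change
\begin{equation}\label{conf}
(g,K,E)\longmapsto(e^{2w}g,\,e^wK,\,e^{-2w}E).
\end{equation}
Marking the new quantities by a star, we have
\begin{gather*}
e^{2w}\mu_0^*=\mu_0-(n-1)\Delta w-c_n|dw|^2,\qquad e^wJ_0^*=J_0+(n-1)K(\nabla w,\cdot),\\
e^{2w}\varpi^*=\varpi+2c_nE(w),\qquad e^wH^*=H+(n-1)\nu(w),\qquad e^w\theta_\pm^*=\theta_\pm+(n-1)\nu(w).
\end{gather*}
It follows that
\begin{equation}\label{confmargin}
e^{2w}\dd^*\geq\dd-(n-1)\Delta w-c_n|dw|^2-(n-1)\big(|K|+(n-2)|E|\big)|dw|.
\end{equation}

\section{The Schoen--Yau formula for initial data sets with charge}\label{Formula}

\subsection{Preliminaries on warped graphs}

Given smooth functions $f$ and $\psi$, we set
\begin{gather*}
\bg=g+e^{2\psi}df^2,\qquad W=\sqrt{1+e^{2\psi}|df|^2},\qquad v=W^{-1}e^\psi\nabla f,\\
h=W^{-1}e^\psi\big(\nabla^2f+d\psi\otimes df+df\otimes d\psi\big).
\end{gather*}
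Unmarked operations refer to $g$, and $\bn$ is the gradient for $\bg$. We have $|v|^2=1-W^{-2}$, $\bg^{-1}=g^{-1}-v\otimes v$ and $d{\rm vol}_{\bg}=W\,d{\rm vol}_g$. We shall also need the symmetric contravariant tensor
$$T=(2-|v|^2)\,v\otimes v-|v|^2g^{-1},$$
which we view as a map from one-forms to vectors. Its eigenvalues relative to $\bg^{-1}$ are $|v|^2$ in the direction of $v$ and $-|v|^2$ in the orthogonal directions. Hence
\begin{equation}\label{Tbound}
|T\,d\varphi|_{\bg}\leq|d\varphi|_{\bg}
\end{equation}
for every function $\varphi$.

\begin{lemma}\label{Lkin}
Let $F=\tr_{\bg}h$. Then
\begin{align}
\Div v&=F-W^{-2}v(\psi),\label{k1}\\
\nabla_vv&=\bn\log W+v(\psi)v-|v|^2\nabla\psi,\label{k2}\\
\Delta_{\bg}\varphi&=\tr_{\bg}\nabla^2\varphi+|v|^2\bg(\bn\psi,\bn\varphi)-Fv(\varphi),\label{k3}\\
\Div\big(\bn\log W+T\,d\psi\big)&=\tr(\nabla v\circ\nabla v)-(\Div v)^2+\Ric(v,v)+\Div(Fv).\label{k4}
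\end{align}
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{k0}
g(\nabla_Yv,v)=W^{-2}Y(\log W),\qquad dv^\flat=d(\psi-\log W)\wedge v^\flat,
\end{equation}
and (\ref{k2}) follows on inserting $v$ in the second identity. Put $N=e^\psi W$. Then $Nh$ is the symmetric part of $\nabla(Nv^\flat)$. Hence $\tr h=\Div v+v(\psi+\log W)$ and $h(v,v)=v(\log W)+|v|^2v(\psi)$, and subtracting gives (\ref{k1}). From (\ref{k1}) and (\ref{k2}) we obtain
\begin{align*}
\nabla_vv+(\Div v)v&=\bn\log W-|v|^2\bn\psi+Fv,\\
\nabla_vv-(\Div v)v&=\bn\log W+T\,d\psi-Fv.
\end{align*}
Expanding $\Delta_{\bg}\varphi=W^{-1}\Div\big(W(\nabla\varphi-v(\varphi)v)\big)$ and using the first line gives (\ref{k3}). The divergence of the second line is (\ref{k4}), by the Ricci identity.
\end{proof}

Let $A=h-K$ and $\Theta=\tr_{\bg}A$. Let $q$ be the vector field which is $\bg$-dual to $A(v,\cdot)$. The next identity is due to Bray and Khuri \cite{BK}, and to Schoen and Yau \cite{SY} when $\psi=0$. We include a proof since we need it with $\Theta\neq0$.

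\begin{lemma}\label{LBK}
The scalar curvature of $\bg$ satisfies
$$\tfrac12R_{\bg}=\mu_0-J_0(v)+\tfrac12|A|_{\bg}^2+|q|_{\bg}^2-\Div_{\bg}q-q(\psi)+v(\Theta)+\Theta\tr K+\tfrac12\Theta^2.$$
\end{lemma}

\begin{proof}
In the static spacetime $(\RR\times M,\ \mathfrak g=-e^{2\psi}dt^2+\bg)$, the graph $t=f$ has induced metric $g$. Along it $\partial_t=N(\mathbf n-v)$, where $\mathbf n$ is the future unit normal. Since $\partial_t$ is a Killing field, the second fundamental form of the graph is $h$. The Einstein tensor of a static metric satisfies $\mathfrak G(\partial_t,\cdot)=-\frac12R_{\bg}\,\mathfrak g(\partial_t,\cdot)$. We evaluate this on $\mathbf n$ and use the Gauss and Codazzi equations to get
$$\tfrac12R_{\bg}=\mu_h-J_h(v),$$
where $\mu_h$ and $J_h$ are $\mu_0$ and $J_0$ with $K$ replaced by $h$.

Let $\pi=A-(\tr A)g$. Then $\mu_h-\mu_0=\frac12\langle\pi,A\rangle-\langle\pi,h\rangle$ and $N^{-1}\Div(N\pi v)=(J_h-J_0)(v)+\langle\pi,h\rangle$. Therefore
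$$\tfrac12R_{\bg}=\mu_0-J_0(v)+\tfrac12\big(|A|^2-(\tr A)^2\big)-N^{-1}\Div(N\pi v).$$
The lemma follows on substituting
\begin{gather*}
\pi v=q-\Theta v,\qquad|A|^2=|A|_{\bg}^2+2|q|_{\bg}^2+A(v,v)^2,\qquad\tr A=\Theta+A(v,v),\\
N^{-1}\Div(Nq)=\Div_{\bg}q+q(\psi),\qquad N^{-1}\Div(N\Theta v)=v(\Theta)+\Theta(\tr K+\tr A).\qedhere
\end{gather*}
\end{proof}

\subsection{The charged Schoen--Yau formula}

Following \cite{DK}, put $\bE=E/W$. Then
\begin{equation}\label{Ebar}
|\bE|_{\bg}^2=|E|^2-|v\wedge E|^2,\qquad(n-1)\Div_{\bg}\bE=\sqrt{1-|v|^2}\,\varpi.
\end{equation}
For a function $s$ and a vector field $Y$ we define
$$\tg=e^{2s}\bg,\qquad\DD Y=\Div_{\bg}Y+(n-2)Y(s)=e^{2s}\Div_{\tg}(e^{-2s}Y).$$

\begin{theorem}\label{Tformula}
Let $f,\psi,s$ be smooth functions on a data set, and let $\beta=\beta(s)$ be a smooth function of $s$ with $|\beta|\leq1$. Then
\begin{align*}
\tfrac12e^{2s}R_{\tg}+\DD\big(q+(n-1)(\bn s-\beta\bE)\big)\geq{}&\dd+|q|_{\bg}^2+q\big((n-2)s-\psi\big)+v(\Theta)+\Theta\tr K\\
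&+c_n\Big(|ds|_{\bg}^2+|\bE|_{\bg}^2-2\Big(\beta+\frac{\beta'}{n-2}\Big)\bE(s)\Big).
\end{align*}
\end{theorem}

\begin{proof}
By (\ref{margin}) and (\ref{Ebar}), $\mu_0-J_0(v)\geq\dd+c_n|\bE|_{\bg}^2+(n-1)\beta\Div_{\bg}\bE$. We insert this in Lemma \ref{LBK}, discard $|A|^2_{\bg}$ and $\Theta^2$, and use the identities
\begin{align*}
\tfrac12e^{2s}R_{\tg}&=\tfrac12R_{\bg}-(n-1)\Delta_{\bg}s-c_n|ds|_{\bg}^2,\\
\DD(\bn s-\beta\bE)&=\Delta_{\bg}s+(n-2)|ds|_{\bg}^2-\beta\Div_{\bg}\bE-\big(\beta'+(n-2)\beta\big)\bE(s).\qedhere
\end{align*}
\end{proof}

\section{The coupled system}\label{System}

In this section $(M,g,K,E)$ is a one-ended asymptotically flat data set such that
\begin{equation}\label{strict}
\dd\geq c\,r^{-n-\tau_0}\quad\text{for some $c>0$ and all large $r$.}
\end{equation}
No energy condition is assumed elsewhere. We fix $a\in\RR^n$ and $\eta\in(0,\frac12)$, and write $\ell=a\cdot x$ on the end.

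\subsection{The equations}\label{Param}

We begin with a tilted version of the barriers of \cite{SY,E2}.

\begin{lemma}\label{Lbarrier}
There is $\Lambda>0$ such that, for every sufficiently large $r_2$, the function
$$b(r)=\Lambda\int_r^\infty\big((t/r_2)^{2\tau}-1\big)^{-1/2}dt,\qquad r\geq r_2,$$
has the following property. If $\sigma\in[0,1]$, $\psi=0$ and $f=\sigma\ell\pm b(r)$, then $\pm\tr_{\bg}(h-\sigma K)\leq-r^{-1-\tau}$ for $r>r_2$.
\end{lemma}

\begin{proof}
The integral converges because $\tau>1$. With $p=-b'$ we have
$$\frac p{\sqrt{\Lambda^2+p^2}}=\Big(\frac{r_2}r\Big)^\tau,\qquad b''=\frac{\tau p}r\Big(1+\frac{p^2}{\Lambda^2}\Big).$$
Since $|df|_{\bg}\leq1$, we have $p|dr|_{\bg}\leq1+|d\ell|\leq1+2|a|$ for large $r$. Moreover $|dr|_{\bg}^2\leq1+Cr^{-\tau}$, $\tr_{\bg}\nabla^2r\geq(n-2)/r-Cr^{-1-\tau}$ and $|\nabla^2\ell|\leq Cr^{-1-\tau}$. Hence
$$\pm\tr_{\bg}\nabla^2f\leq\frac pr\Big(\tau+\frac{\tau(1+2|a|)^2}{\Lambda^2}-(n-2)+Cr^{-\tau}\Big)+Cr^{-1-\tau}.$$
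As $\tau<n-2$, we can fix $\Lambda$ so that the bracket is below a negative constant for large $r$. Since $1\leq W\leq C\sqrt{\Lambda^2+p^2}$, we obtain $\pm\tr_{\bg}(h-\sigma K)\leq(C-c'r_2^\tau)r^{-1-\tau}$, with $C$ and $c'>0$ independent of $r_2$.
\end{proof}

We now make the following choices, in this order. They depend only on $a$, $\eta$ and the data on the end. All cutoff functions are smooth and take values in $[0,1]$.

\begin{enumerate}
\item[(i)] We choose $s_0>0$ and $\beta\in C_c^\infty((-s_0,s_0))$ with $0\leq\beta\leq\beta(0)=1-2\eta$ and $|\beta'|\leq\eta$. Thus $|\beta+\beta'/(n-2)|\leq1-\eta$.
\item[(ii)] We fix $\varepsilon\in(0,\frac12]$ and $C_1>0$. They depend only on $n,\eta,s_0$ and are specified in the proof of Proposition \ref{Pcurv}.
\item[(iii)] We choose $r_1\geq1$ so that, for $r\geq r_1$ and all vectors $v$ with $|v|\leq1$,
\begin{equation}\label{r1}
|dr|\leq2,\qquad C_1|E|^2<\frac\dd2,\qquad(g^{ij}-v^iv^j)\nabla^2_{ij}\log r-\frac{2n|K|}r\geq\frac1{2r^2}.
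\end{equation}
This is possible by (\ref{strict}), and because the left-hand side of the last inequality is at least $(n-3)r^{-2}-Cr^{-2-\tau}$.
\item[(iv)] We choose a cutoff $\xi$, nondecreasing in $r$, with $\xi=0$ on $M_{r_1}$ and $\xi=1$ for $r\geq2r_1$. We also choose a compactly supported cutoff $\chi$ with $\chi=1$ on $M_{2r_1}$ and $|d\chi|\leq\varepsilon/r$.
\item[(v)] We choose $r_2>2r_1$ as in Lemma \ref{Lbarrier} and such that $\chi=0$ for $r\geq r_2$. We then choose a cutoff $\zeta$ with $\zeta=1$ on $M_{3r_2}$ and $\zeta=0$ for $r\geq4r_2$, and $\kappa_0>0$ with $\kappa_0|a|(4r_2)^{2+\tau}<1$.
\end{enumerate}

For $0<\kappa\leq\kappa_0$ we consider the following system for $(f,s)$, in which $\psi=(n-2)\chi s$:
\begin{align}
\tr_{\bg}(h-K)&=\kappa\zeta^2f,\label{S1}\\
\DD V&=0,\qquad\text{where }V=\bn s-\varepsilon\chi\,T\,ds-\beta(s)\bE.\label{S2}
\end{align}
The second equation can be written
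\begin{equation}\label{S2div}
\Div\Big(e^{(n-2)s}\big(W(\bg^{-1}-\varepsilon\chi T)\,ds-\beta(s)E\big)\Big)=0,
\end{equation}
and $\frac12\bg^{-1}\leq\bg^{-1}-\varepsilon\chi T\leq\frac32\bg^{-1}$ by (\ref{Tbound}).

\subsection{Existence of solutions}

\begin{proposition}\label{Pexist}
For $0<\kappa\leq\kappa_0$, the system (\ref{S1})--(\ref{S2}) has a smooth solution on $M$ such that
\begin{equation}\label{unif}
|s|\leq s_0\ \text{ on }M,\qquad|f-\ell|\leq b(r)\ \text{ for }r\geq r_2,
\end{equation}
and such that $f-\ell=O_2(r^{1-\tau})$ and $s=O_1(r^{-\tau})$.
\end{proposition}

\begin{proof}
For $\rho\geq20r_2$ and $\sigma\in[0,1]$, we consider the system on $M_\rho$ with $(K,E)$ replaced by $(\sigma K,\sigma E)$, and with the boundary conditions $f=\sigma\ell$ and $s=0$ on $S_\rho$. In Steps 1 to 4 we estimate its smooth solutions. The constants may depend on $\kappa$ and on the data, but not on $\sigma$. They do not depend on $\rho$, except in the estimates of Step 4 near $S_\rho$.

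\smallskip
{\it Step 1: bounds for $s$ and $f$.} Since $\beta(s)=0$ for $|s|\geq s_0$, testing (\ref{S2div}) with $(s-s_0)_+$ and with $(-s-s_0)_+$ gives $|s|\leq s_0$. Next we claim that
\begin{equation}\label{fbar}
|f-\sigma\ell|\leq b(r)-b(\rho)\qquad\text{for }r_2\leq r\leq\rho.
\end{equation}
Suppose that $f-\sigma\ell-b(r)+b(\rho)$ has a positive maximum in this region. It is not attained on $S_\rho$. It is not attained on $S_{r_2}$ either, because $b'\to-\infty$ there. At an interior maximum, Lemma \ref{Lbarrier} gives $\kappa\zeta^2f\leq-r^{-1-\tau}$, while $f>\sigma\ell\geq-|a|r$. This contradicts the choice of $\kappa_0$. The lower bound is proved in the same way.

At an interior maximum of $f$ in $M_{r_2}$, the equation gives $\kappa f\leq-\sigma\tr K$, and the reverse inequality holds at a minimum. Hence $|f|\leq C$ on $M_{20r_2}$.

\smallskip
{\it Step 2: the gradient bound for $r\geq2r_2$.} For $r\geq r_2$ we have $\psi=0$, so (\ref{S1}) is the usual Jang equation with a capillary term. We use the interior gradient estimate of Korevaar--Simon type for this equation (\cite[Proposition A.1]{BW2}; see also \cite[Lemma 2.1]{E1}), in the following form. Suppose that on a coordinate ball of radius $t$ the quantities
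$$|g_{ij}|,\quad|g^{ij}|,\quad t|\partial g|,\quad t^2|\partial^2g|,\quad t|K|,\quad t^2|\partial K|,\quad\kappa t^2\zeta^2,\quad\kappa t^4|d\zeta|^2,\quad t^{-1}|f|$$
are at most $C_0$. Then $|df|\leq C(n,C_0)$ at the center.

At points with $2r_2\leq r\leq10r_2$ we take $t=r_2/2$. At points with $10r_2\leq r<\rho$ we take $t=\frac12\min\{r,\rho-r\}$. In the second case $\zeta=0$ on the ball, so we may subtract a constant from $f$, and the oscillation of $f$ on the ball is at most $Ct$ by (\ref{fbar}). Thus $W\leq C$ for $2r_2\leq r\leq\rho$.

\smallskip
{\it Step 3: the gradient bound on $M_{2r_2}$.} This step is the reason for the term $T\,ds$ in (\ref{S2}). Set
$$G=\log W+\frac{n-2}\varepsilon\,s.$$
By the definitions of $V$ and $\psi$,
\begin{equation}\label{gradG}
\bn G=\big(\bn\log W+T\,d\psi\big)+\frac{n-2}\varepsilon\,V+\Big(\frac{n-2}\varepsilon\,\sigma\beta\bE-(n-2)s\,T\,d\chi\Big).
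\end{equation}
Since $s$ is bounded, it suffices to bound $W$ at a point where $G$ attains its maximum over $M_{2r_2}$. By Step 2 we may assume that this point is interior and that $W\geq2$ there. We compute at this point, where
$$\Div\bn G\leq0,\qquad(n-2)\,ds=-\varepsilon\,d\log W.$$
Put $p=|d\log W|_{\bg}$, so that $|d\psi|_{\bg}\leq p+C$.

Take a $g$-orthonormal basis with $e_n=v/|v|$. Write $v_{ij}=g(\nabla_{e_i}v,e_j)$ and $m^2=\sum_{i,j<n}v_{ij}^2$. By (\ref{k0}) and (\ref{k2}), for $i,j<n$,
$$v_{ij}=v_{ji},\qquad|v_{in}|\leq CW^{-2}p,\qquad|v_{nn}|\leq CW^{-1}p,\qquad|v_{ni}|\leq C(1+p).$$
In particular $|\nabla v|\leq m+C(1+p)$. The function $F=\sigma\tr K-\sigma K(v,v)+\kappa f$ is bounded and $|v|_{\bg}\leq W$, so (\ref{k1}) gives $|\Div v|\leq C+W^{-1}p$. Finally $v(f)=e^{-\psi}W|v|^2\geq W/C$. Inserting these bounds in (\ref{k4}), we find
$$\Div\big(\bn\log W+T\,d\psi\big)\geq m^2+\frac{\kappa W}C-CW^{-2}p^2-C(1+m+p).$$

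For the second term of (\ref{gradG}), equation (\ref{S2}) gives
$$\Div V=-V\big(\log W+(n-2)s\big)=-(1-\varepsilon)V(\log W).$$
Therefore
\begin{align*}
\frac{n-2}\varepsilon\Div V&=(1-\varepsilon)\Big(p^2-\varepsilon\chi\,T(d\log W,d\log W)+\frac{n-2}\varepsilon\,\sigma\beta\bE(\log W)\Big)\\
&\geq\frac{p^2}4-Cp.
\end{align*}

For the third term, note that $\Div(\beta\bE)=\beta'\bE(s)+\beta W^{-1}\Div E-\beta\bE(\log W)$, that $|\bE|_{\bg}\leq|E|$, that $|T(ds,d\chi)|\leq Cp$, and that $T$ is a polynomial in $v$. So the divergence of this term is at most $C(1+m+p)$ in absolute value. Adding the three contributions, we get
$$0\geq m^2+\Big(\frac14-\frac C{W^2}\Big)p^2-C(1+m+p)+\frac{\kappa W}C.$$
Either $C/W^2\geq\frac18$, or the terms in $m$ and $p$ are bounded from below. In both cases $W$ is bounded. Hence $W\leq C$ on $M_\rho$, and both equations are uniformly elliptic.

\smallskip
{\it Step 4: higher regularity.} We first work in small coordinate balls $\mathbb B_t$ centered at points $x_0\in M_{3r_2}$. The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} and the Caccioppoli inequality for (\ref{S2div}) give, for some $\alpha\in(0,1)$,
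$$\operatorname*{osc}_{\mathbb B_t}s\leq Ct^\alpha,\qquad\int_{\mathbb B_t}|ds|^2\leq Ct^{n-2+2\alpha}.$$
By (\ref{k1}), equation (\ref{S1}) reads $\partial_i\big(\mathcal A^i(x,\partial f)\big)=\mathcal G$, where $\mathcal A^i(x,\partial f)=\sqrt{\det g}\,v^i$ and $|\mathcal G|\leq C(1+|ds|)$. Thus $\mathcal A$ is $C^\alpha$ in $x$ and $\int_{\mathbb B_t}|\mathcal G|\leq Ct^{n-1+\alpha}$. Since $|df|\leq C$, we may modify $\mathcal A$ for large gradients so that it is uniformly elliptic.

Let $f_0\in f+H_0^1(\mathbb B_t)$ solve $\partial_i\big(\mathcal A^i(x_0,\partial f_0)\big)=0$. The maximum principle gives $|f-f_0|\leq Ct$. Testing the difference of the two equations with $f-f_0$, we get
$$\int_{\mathbb B_t}|\partial f-\partial f_0|^2\leq Ct^{n+2\alpha}+Ct\int_{\mathbb B_t}|\mathcal G|\leq Ct^{n+\alpha}.$$
Each derivative of $f_0$ solves a homogeneous uniformly elliptic equation in divergence form, to which the De Giorgi--Nash theorem applies. Let $I(t)$ be the integral over $\mathbb B_t$ of the squared difference between $\partial f$ and its mean on $\mathbb B_t$. We obtain, for some $\alpha_0>0$,
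$$I(t')\leq C(t'/t)^{n+2\alpha_0}I(t)+Ct^{n+\alpha},\qquad0<t'<t.$$
Campanato's iteration \cite[Chapter III]{Gi} now bounds a H\"older norm of $df$ on $M_{3r_2}$.

For $r\geq2r_2$, equation (\ref{S1}) does not involve $s$, and the interior and boundary H\"older estimates for the gradient \cite[Section 13.1]{GT} apply. So the coefficients of (\ref{S2div}) are bounded in a H\"older norm, and $s$ is bounded in $C^{1,\alpha_1}$ for some $\alpha_1>0$ by \cite[Sections 8.10 and 8.11]{GT}. The Schauder estimates, applied alternately to (\ref{S1}) and (\ref{S2div}), then bound all derivatives of $f$ and $s$.

\smallskip
{\it Step 5: existence on $M_\rho$.} Let $(f_1,s_1)\in C^{1,1/2}(M_\rho)^2$ and $\sigma\in[0,1]$. We first solve the linear problem
$$\bg^{ij}\big(\nabla^2_{ij}f+2\partial_i\psi\,\partial_jf\big)=e^{-\psi}W\big(\kappa\zeta^2f+\sigma\tr_{\bg}K\big),\qquad f=\sigma\ell\ \text{ on }S_\rho,$$
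with $\bg,\psi,W$ computed from $(f_1,s_1)$. The zero order term has the sign required by the maximum principle, so there is a unique solution $f\in C^{2,1/2}$. We then solve
$$\Div\Big(e^{(n-2)s_1}\big(W(\bg^{-1}-\varepsilon\chi T)\,ds-\sigma\beta(s_1)E\big)\Big)=0,\qquad s=0\ \text{ on }S_\rho,$$
with $\bg,W,T$ computed from $(f,s_1)$. This gives $s\in C^{2,1/2}$.

The map $(f_1,s_1,\sigma)\mapsto(f,s)$ is continuous and compact into $C^{1,1/2}(M_\rho)^2$, and it vanishes for $\sigma=0$. Its fixed points are smooth by Schauder theory, so they are bounded by Steps 1 to 4. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a solution for $\sigma=1$.

\smallskip
{\it Step 6: the limit $\rho\to\infty$.} A subsequence converges smoothly on compact sets to a solution on $M$ which satisfies (\ref{unif}) and $W\leq C$. In particular $f-\ell=O(r^{1-\tau})$. For large $t$, the functions $t^{-1}f(tx)$ have uniformly H\"older gradients on a fixed annulus, by \cite[Theorem 13.1]{GT}. The rescaled Schauder estimates for
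$$\tr_{\bg}\nabla^2(f-\ell)=W\tr_{\bg}K-\tr_{\bg}\nabla^2\ell$$
then give $f-\ell=O_2(r^{1-\tau})$.

Testing (\ref{S2div}) with $s$ on $M_\rho$ gives $\int|ds|^2\leq C\int_M|E|^2<\infty$. By the Sobolev inequality the limit $s$ lies in $L^{2n/(n-2)}$, and so it tends to zero at infinity by \cite[Theorem 8.17]{GT}. For large $r$, the function $u=e^{(n-2)s}-1$ satisfies $\Delta_{\bg}u=(n-2)\Div_{\bg}(e^{(n-2)s}\beta(s)\bE)$. This equation has the form
$$\bg^{ij}\partial_i\partial_ju+Y^i\partial_iu=O(r^{-2-\tau}),\qquad Y=O(r^{-1-\tau}).$$
Since $\tau<n-2$, large multiples of $\pm(r^2+\ell^2)^{-\tau/2}$ are barriers near infinity. Hence $u=O(r^{-\tau})$, and the rescaled $W^{2,p}$ estimates give $s=O_1(r^{-\tau})$.
\end{proof}

\subsection{Curvature and mass of the deformed metric}

For a metric $g$ and a vector field $X$, put
$$\mathcal R(g,X)=\tfrac12R_g+\Div_gX-\tfrac12|X|_g^2.$$
With the solution of Proposition \ref{Pexist} we associate the metric $\tg=e^{2s}\bg$ and the vector field $\widetilde X=e^{-2s}X$, where
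$$X=q+(n-1)\varepsilon\chi\,T\,ds+\varepsilon\xi s^2\,\bn\log r.$$
The last term acts as a pointwise Hardy inequality and compensates for the cutoff $\chi$.

\begin{proposition}\label{Pcurv}
There is a constant $C_2$, independent of $\kappa$, such that at every point where $\dd\geq0$,
$$e^{2s}\mathcal R(\tg,\widetilde X)\geq\tfrac12\dd-C_2\kappa\zeta(1+|K|)|f|.$$
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n$ and $s_0$. Put
$$z=\big(|q|_{\bg}^2+|ds|_{\bg}^2\big)^{1/2},\qquad y=\sqrt\xi\,|s|/r,$$
with $y=0$ on $M_{r_1}$, and let
$$\mathcal Q=c_n\big(|ds|_{\bg}^2+|\bE|_{\bg}^2-2(1-\eta)|ds|_{\bg}|\bE|_{\bg}\big)+\tfrac12|q|_{\bg}^2-(n-2)(1-\chi)|q|_{\bg}|ds|_{\bg}.$$
Where $\chi=1$ we have $\mathcal Q\geq c_n\eta|ds|_{\bg}^2+\frac12|q|_{\bg}^2$. Elsewhere we use that the quadratic form $c_nt_1^2+\frac12t_2^2-(n-2)t_1t_2$ is positive definite, because $2c_n>(n-2)^2$. So there are $\gamma_0>0$ and $C_1>0$, depending only on $n$ and $\eta$, such that
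$$\mathcal Q\geq\gamma_0z^2-C_1|E|^2\mathbf 1_{\{r\geq r_1\}}.$$
By (\ref{r1}), $\dd+\mathcal Q\geq\frac12\dd+\gamma_0z^2$ wherever $\dd\geq0$.

The choice of $\chi$ gives $|s\,d\chi|\leq\varepsilon y$, hence $|d\psi|_{\bg}\leq C(z+\varepsilon y)$. From (\ref{k3}) with $F=\tr_{\bg}K+\Theta$, from (\ref{r1}), and from $\xi'\geq0$, we deduce
$$\DD\big(\xi s^2\,\bn\log r\big)\geq\tfrac12y^2-Cy(z+\varepsilon y)-C|\Theta|.$$
Moreover $|X-q|_{\bg}\leq C\varepsilon(z+y)$, and (\ref{S2}) says that $\DD(\bn s-\beta\bE)=\varepsilon\DD(\chi\,T\,ds)$. Theorem \ref{Tformula} therefore yields
\begin{align*}
e^{2s}\mathcal R(\tg,\widetilde X)&=\tfrac12e^{2s}R_{\tg}+\DD X-\tfrac12|X|_{\bg}^2\\
&\geq\tfrac12\dd+\Big[\gamma_0z^2+\frac\varepsilon2y^2-C\varepsilon\big(z^2+yz+\varepsilon y^2\big)\Big]+v(\Theta)-\big(C+|\tr K|\big)|\Theta|.
\end{align*}
Since $Cyz\leq\frac14y^2+C^2z^2$, the bracket is nonnegative if $\varepsilon$ is small in terms of $n,\eta,s_0$. This fixes $\varepsilon$. Finally $\Theta=\kappa\zeta^2f$ and $v(f)\geq0$, so $v(\Theta)\geq-2\kappa\zeta|d\zeta||f|$.
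\end{proof}

Consider now any metric $g$ which on the end differs from a constant metric $g_\infty$ by $O_1(r^{-\tau})$. We define a vector field on the end by
$$\UU_g^k=\tfrac12g^{kl}g^{ij}(\partial_ig_{jl}-\partial_lg_{ij}).$$
The coordinate expression of the scalar curvature gives
\begin{equation}\label{Rdiv}
\tfrac12R_g=\Div_g\UU_g+O(|\partial g|^2).
\end{equation}
For a vector field $Y=O(r^{-1-\tau})$, we denote by $\Fl_g(Y)$ the limit of its $g$-flux through $S_r$, if it exists. Terms of order $r^{-1-2\tau}$ do not contribute, so
$$\Fl_g(Y)=\sqrt{\det g_\infty}\,\lim_{r\to\infty}\int_{S_r}Y^k\frac{x^k}r.$$

\begin{proposition}\label{Pflux}
We have $\tg=\delta+a\otimes a+O_1(r^{-\tau})$, $\widetilde X=O(r^{-1-\tau})$, and
$$\Fl_{\tg}(\UU_{\tg}+\widetilde X)=(n-1)\omega_{n-1}\Big(\sqrt{1+|a|^2}\,\E-a\cdot\PP-(1-2\eta)Q\Big).$$
\end{proposition}

\begin{proof}
The decay follows from Proposition \ref{Pexist}. Put $W_0=\sqrt{1+|a|^2}=\sqrt{\det\tg_\infty}$, $\gamma=g-\delta$ and $\varphi=f-\ell$. In this proof $v$ stands for its limit $a/W_0$, an index $v$ denotes contraction with it, and $\Pi^{ij}=\delta_{ij}-v_iv_j$. We write $\simeq$ for equality up to terms $O(r^{-1-2\tau})$ and terms $\partial_i\Omega^{ik}$ with $\Omega$ skew-symmetric. Neither kind contributes to the flux.

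First, $\UU_{\tg}+\widetilde X\simeq\UU_{\bg}+q-(n-1)\bn s$. Integrating (\ref{S2div}) over $M_r$ shows that
$$\Fl_{\tg}(\bn s)=\beta(0)\omega_{n-1}Q=(1-2\eta)\omega_{n-1}Q.$$

Next, up to quadratic terms, $\bg-\tg_\infty=\gamma+a\otimes d\varphi+d\varphi\otimes a$. The contribution of $\varphi$ to $2\UU_{\bg}^k$ is $\partial_i\big(\Pi^{kl}\Pi^{ij}(a_l\partial_j\varphi-a_j\partial_l\varphi)\big)\simeq0$. With $u_k=\partial_i\gamma_{ik}-\partial_k\gamma_{ii}$, we are left with
$$2\UU_{\bg}^k\simeq u_k-u_vv_k-\partial_v\gamma_{kv}+\partial_k\gamma_{vv}.$$

For large $r$ we have $\Theta=0$, so $q^k\simeq A_{kv}-(\tr A)v_k$. Up to quadratic terms,
$$h_{ij}=W_0^{-1}\partial_i\partial_j\varphi-\tfrac12(\partial_i\gamma_{jv}+\partial_j\gamma_{iv}-\partial_v\gamma_{ij}).$$
The contribution of $\varphi$ to $q^k$ is $W_0^{-1}\partial_i(v_i\partial_k\varphi-v_k\partial_i\varphi)\simeq0$. Hence
$$2q^k\simeq-\partial_k\gamma_{vv}+(2\partial_i\gamma_{iv}-\partial_v\gamma_{ii})v_k-2\big(K_{kv}-(\tr K)v_k\big).$$
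Adding the two expressions and dropping $\partial_i(v_k\gamma_{iv}-v_i\gamma_{kv})$, we obtain
$$\UU_{\bg}^k+q^k\simeq\tfrac12u_k-\big(K_{kv}-(\tr K)v_k\big).$$
Thus $\Fl_{\tg}(\UU_{\bg}+q)=(n-1)\omega_{n-1}W_0(\E-v\cdot\PP)$, which proves the formula.
\end{proof}

\section{Proof of the positive energy theorems}\label{Proofs}

We first put Theorem \ref{TBW} in the form that we need. Up to normalization, the flux below is the $X$-ADM mass of Mantegazza and Oronzio, for which conformal reductions are given in \cite{McC,Or}. The device of viewing a shielding function $\Phi$ as a pure trace second fundamental form is taken from \cite{LLU}; see also \cite{Ts}.

\begin{proposition}\label{PX}
Let $(M^n,g)$ be one-ended, with $g=g_\infty+O_1(r^{-\tau})$ for a constant metric $g_\infty$. Let $X=O(r^{-1-\tau})$ be a smooth vector field such that $\Fl_g(\UU_g+X)$ exists and is finite, and let $\Phi\in C_c^\infty(M)$. Suppose that
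$$\mathcal R(g,X)+\tfrac12\Phi^2-|d\Phi|$$
is positive on $M$ and at least $c\,r^{-n-\tau_0}$ for large $r$, with $c>0$. Then $\Fl_g(\UU_g+X)\geq0$.
\end{proposition}

\begin{proof}
By (\ref{Rdiv}) and the choice of $\tau_0$, $\Div_g(\UU_g+X)\geq\frac c2r^{-n-\tau_0}$ for large $r$. Since the flux is finite, this divergence is integrable, and the flux may be computed on ellipsoids. After a linear change of coordinates we may thus assume $g_\infty=\delta$.

Using a cutoff at scale $\rho$, we define a metric $g'$ which equals $g$ on $M_\rho$ and $\delta$ for $r\geq2\rho$. We let $X'=X$ on $M_\rho$ and
$$X'=(\det g/\det g')^{1/2}(\UU_g+X)-\UU_{g'}\qquad\text{for }r\geq\rho.$$
The flux is unchanged. For $r\geq\rho$ we have, uniformly in $\rho$,
$$\mathcal R(g',X')=(\det g/\det g')^{1/2}\Div_g(\UU_g+X)+O(r^{-2-2\tau}).$$
So the hypotheses persist if $\rho$ is large, and we may assume that $g=\delta$ near infinity.

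Let $\mathcal V_+=\Div X-\frac12|X|^2$ and $\mathcal V_-=|d\Phi|-\frac12\Phi^2-\frac12R$. Then $\mathcal V_-<\mathcal V_+$, and near infinity $\mathcal V_-=0$ and $\mathcal V_+\geq2r^{-n-1}$. Choose a smooth function $\mathcal V$ with $\mathcal V_-<\mathcal V<\mathcal V_+$ and $\mathcal V=r^{-n-1}$ near infinity. Then $(1+\lambda)\mathcal V\leq\mathcal V_+$ for some $\lambda>0$. For every function $u$,
\begin{equation}\label{square}
2|du|^2-\mathcal V_+u^2+\Div(u^2X)=2\big|\nabla u+\tfrac12uX\big|^2\geq0.
\end{equation}
Hence $(1+\lambda)\int\mathcal Vu^2\leq2\int|du|^2$ for $u\in C_c^\infty(M)$. So $-2\Delta-\mathcal V$ is coercive on the completion $\mathbb H$ of $C_c^\infty(M)$ for the Dirichlet norm.

The Lax--Milgram theorem gives a solution $u\in1+\mathbb H$ of $-2\Delta u=\mathcal Vu$. Testing with the negative part of $u$, which lies in $\mathbb H$, shows that $u\geq0$. Then $u>0$ by the strong maximum principle. Near infinity the equation is $-2\Delta_\delta u=r^{-n-1}u$, so
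$$u=1+\alpha r^{2-n}+O_k(r^{3/2-n})$$
for some $\alpha\in\RR$ and all $k$. Integrating (\ref{square}) over $M_r$ and using $\mathcal V\leq\mathcal V_+$, we get
\begin{equation}\label{alpha}
0\leq\Fl_g(2u\nabla u+u^2X)=\Fl_g(X)-2(n-2)\omega_{n-1}\alpha.
\end{equation}

Now put $w=\frac2{n-1}\log u$ and consider the data $g^*=e^{2w}g$, $K^*=\frac1{n-1}e^{-w}\Phi\,g^*$. They satisfy
\begin{align*}
e^{2w}\big(\mu_0^*-|J_0^*|_{g^*}\big)&=\tfrac12R+\mathcal V+\tfrac{n-1}2|dw|^2+\tfrac n{2(n-1)}\Phi^2-|d\Phi-\Phi\,dw|\\
&\geq\tfrac12R+\mathcal V+\tfrac12\Phi^2-|d\Phi|=\mathcal V-\mathcal V_->0.
\end{align*}
Theorem \ref{TBW} gives $\alpha\geq0$, and (\ref{alpha}) completes the proof.
\end{proof}

Both theorems will follow from the next statement. It says that an end which violates (\ref{main}) cannot be continued far into the interior.

\begin{proposition}\label{Pshield}
Let $M_{\rm ext}$ be an asymptotically flat end which satisfies (\ref{strict}) and $\E<\sqrt{|\PP|^2+Q^2}$. There is $L>0$, depending only on the data on $M_{\rm ext}$, with the following property. Every complete data set without boundary having $M_{\rm ext}$ as an end contains a point, at distance at most $L$ from $M_{\rm ext}$, where $\dd<0$.
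\end{proposition}

\begin{proof}
Replacing $E$ by $-E$ does not change $\dd$, so we may assume $Q\geq0$. The supremum of $(a\cdot\PP+Q)/\sqrt{1+|a|^2}$ over $a\in\RR^n$ is $\sqrt{|\PP|^2+Q^2}$. We can therefore choose $a$ and $\eta$ such that
\begin{equation}\label{negative}
\sqrt{1+|a|^2}\,\E-a\cdot\PP-(1-2\eta)Q<0.
\end{equation}
We make the choices of Section \ref{Param} and put $\mathcal N=\{r\geq4r_2\}$. Let $\varphi$ be a cutoff equal to $1$ on $M_{4r_2}$ and to $0$ for $r\geq5r_2$. Choose $\Phi_0>0$ with $\Phi_0e^{3s_0}|d\varphi|\leq\dd/4$ on $\mathcal N$, and set
$$L_0=1+8/\Phi_0,\qquad L=e^{s_0}L_0.$$

Suppose that $M$ is complete, has no boundary, and satisfies $\dd\geq0$ within distance $L$ of $M_{\rm ext}$. We first make $M$ one-ended. Add a point at infinity to $M_{\rm ext}$. By completeness, the $(L+1)$-neighborhood of $M_{\rm ext}$ lies in a compact connected smooth domain of $M\cup\{\infty\}$. If this domain has a boundary, we double it and extend $g$, $K$ and $E$ smoothly, in any way, to the second copy. After removing the original point at infinity we have a one-ended data set with the same $L$-neighborhood of the end. We denote it again by $M$.

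Let $(f,s)$ be given by Proposition \ref{Pexist}, and let $D$ be the set of points of $M_{4r_2}$ at $\tg$-distance at most $L_0$ from $\mathcal N$. Since $\tg\geq e^{-2s_0}g$, we have $\dd\geq0$ on $D$. Since $|df|_{\tg}\leq e^{-s-\psi}\leq e^{(n-1)s_0}$, the bounds (\ref{unif}) give
$$|f|\leq4r_2|a|+b(r_2)+e^{(n-1)s_0}L_0\qquad\text{on }D.$$
This bound does not depend on $\kappa$. By Proposition \ref{Pcurv}, we can therefore fix $\kappa$ so small that $\mathcal R(\tg,\widetilde X)>-\Phi_0^2/4$ on $D$. We then choose $\Phi_1\geq\Phi_0$ such that $\mathcal R(\tg,\widetilde X)>-\Phi_1^2/4$ on the compact set $M_{4r_2}$.

The solution of $y'=y^2/8$ with $y(0)=\Phi_0$ blows up at time $8/\Phi_0$. So there is a smooth function $y$ on $[0,\infty)$ with
$$y(0)=\Phi_0,\qquad0\leq y'\leq y^2/8,\qquad y(8/\Phi_0)\geq\Phi_1.$$
Let $\varrho\geq0$ be a smooth function which vanishes on $\mathcal N$ and satisfies $\varrho\geq\dist_{\tg}(\cdot,\mathcal N)-1$ and $|d\varrho|_{\tg}\leq2$. Put $\Phi=\varphi\,y(\varrho)$.

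On $M_{4r_2}$ we have $\frac12\Phi^2-|d\Phi|_{\tg}\geq\frac14\Phi^2$, with $\Phi\geq\Phi_0$ on $D$ and $\Phi\geq\Phi_1$ outside $D$. Hence $\mathcal R(\tg,\widetilde X)+\frac12\Phi^2-|d\Phi|_{\tg}$ is positive on $M_{4r_2}$. On $\mathcal N$ we have $\zeta=0$ and $\Phi=\Phi_0\varphi$, so this quantity is at least $\frac14e^{-2s_0}\dd$. Proposition \ref{PX} now gives $\Fl_{\tg}(\UU_{\tg}+\widetilde X)\geq0$. By Proposition \ref{Pflux}, this contradicts (\ref{negative}).
\end{proof}

\subsection{The boundaryless case}

It remains to arrange (\ref{strict}). We use a radial conformal change of a standard kind (compare \cite{O1}).

\begin{lemma}\label{Lstrict}
Let $(M,g,K,E)$ be a data set with $\dd\geq0$ and with an asymptotically flat end. There is $r_0$ such that, for each $\lambda\in(0,1]$, some conformal change (\ref{conf}) with $w$ bounded and constant on $M_{r_0}$ has the following effect. The new margin is nonnegative, is positive for $r>r_0$, and satisfies (\ref{strict}). The end remains asymptotically flat, and $(\E,\PP,Q)$ becomes $(\E+\lambda,\PP,Q)$.
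\end{lemma}

\begin{proof}
Let $p(r)=\exp\big(-1/(r^{\tau_0}-r_0^{\tau_0})\big)$ for $r>r_0$ and $p=0$ otherwise. Then $p'\geq\tau_0r^{-1-\tau_0}p$. Let $w=\lambda\int_r^\infty p(t)t^{1-n}dt$, extended by a constant to $M_{r_0}$. Since $\Div(r^{1-n}\nabla r)=O(r^{-n-\tau})$, inequality (\ref{confmargin}) gives
$$e^{2w}\dd^*\geq\dd+\lambda p\,r^{-n}\big((n-1)\tau_0r^{-\tau_0}|dr|^2-Cr^{-\tau}\big)$$
for $r>r_0$, with $C$ independent of $r_0$ and $\lambda$. As $\tau_0<\tau$, the claims on the margin hold for large $r_0$. Finally $w=O_2(r^{2-n})$ and $r^{n-1}w'\to-\lambda$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lmargin}, $\dd\geq0$. If (\ref{main}) fails, it still fails after applying Lemma \ref{Lstrict} with $\lambda$ small. The new data are complete, satisfy (\ref{strict}) and have $\dd\geq0$ everywhere. This contradicts Proposition \ref{Pshield}.
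\end{proof}

\subsection{The case of charged black holes}

We reduce Theorem \ref{T2} to Proposition \ref{Pshield} by replacing each boundary component with a complete end. The construction is in the spirit of the collar deformations of $K$ in \cite{AM} and of $g$ in \cite{BH}.

\begin{lemma}\label{Lext}
Let $\Sigma$ be a compact boundary component of a data set. Suppose that $\dd>0$ on $\Sigma$, and that either $\theta_+<0$ on $\Sigma$ or $\theta_-<0$ on $\Sigma$. Then the data extend smoothly to a complete half-cylinder attached along $\Sigma$, with $\dd\geq0$ on the half-cylinder.
\end{lemma}

\begin{proof}
Replacing $K$ by $-K$ does not change $\dd$, so we may assume $\theta_+<0$. Write $g=dt^2+g_t$ near $\Sigma$, with $\partial_t=\nu$, and extend $g_t$, $K$ and $E$ smoothly to $t<0$. Below, $H$ and $\tr_\Sigma K$ refer to the level sets of $t$.

Let $k,j\geq0$ be functions of $t$. Replacing $K$ by $K-kg-j\,dt^2$ adds $\big((n-1)k'-jH\big)dt$ to $J_0$, and it adds
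$$\tfrac{n(n-1)}2k^2-(n-1)k\tr K+j\big((n-1)k-\tr_\Sigma K\big)$$
to $\mu_0$. So the new margin is at least
\begin{equation}\label{Kchange}
\dd+\tfrac{n(n-1)}2k^2-(n-1)\big(k|\tr K|+|k'|\big)+j\big((n-1)k-\tr_\Sigma K-|H|\big).
\end{equation}

{\it First step: reduction to the case $\tr_\Sigma K+|H|<0$.} Choose $p_0>0$ with $H+(n-1)p_0>0$ on $\Sigma$. Then choose $\lambda\in(0,1)$ with $\theta_++(n-1)\lambda p_0<0$ on $\Sigma$. For small $t_0>0$, let $p(t)=p_0e^{1+t_0/t}$ on $[-t_0,0)$ and $p=0$ for $t\geq0$. Thus $0\leq p\leq p(-t_0)=p_0$ and $-p'\geq p/t_0$.

We change $K$ as above with $k=(1-\lambda)p$ and $j=0$. We then apply (\ref{conf}) with $w(t)=\int_0^tp$. By (\ref{Kchange}) and (\ref{confmargin}),
$$e^{2w}\dd^*\geq\dd+(n-1)\lambda|p'|-Cp\qquad\text{for }-t_0\leq t\leq0,$$
with $C$ independent of $t_0$. For small $t_0$ this is positive, and on $\{t=-t_0\}$
$$e^wH^*=H+(n-1)p_0>0,\qquad e^w\theta_+^*=\theta_++(n-1)\lambda p_0<0.$$
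Taking $\{t=-t_0\}$ as the new boundary, we may assume that $\dd>0$ and $\tr_\Sigma K+|H|<0$ on $\Sigma$.

{\it Second step.} Extend the data to $\Sigma\times(-\infty,0]$, with $g=dt^2+g_t$, so that they do not depend on $t$ for $t\leq-1$. Choose $t_1>0$ such that $\dd>0$ and $\tr_\Sigma K+|H|<0$ for $-2t_1\leq t\leq0$. Choose a constant $k_0>0$ so large that, on the whole half-cylinder,
$$\dd+\tfrac{n(n-1)}2k_0^2-(n-1)k_0|\tr K|\geq0,\qquad(n-1)k_0\geq\tr_\Sigma K+|H|.$$
Let $k\geq0$ be smooth, with $k=0$ for $t\geq-t_1$ and $k=k_0$ for $t\leq-2t_1$. Let $j\geq0$ be smooth, with $j=0$ for $t\geq0$ and $j=j_0$ for $t\leq-t_1$, where $j_0$ is a constant. Then (\ref{Kchange}) is nonnegative for $-t_1\leq t\leq0$ and for $t\leq-2t_1$. On the remaining compact piece the coefficient of $j$ is positive, so (\ref{Kchange}) is nonnegative there as well if $j_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
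Suppose that (\ref{main}) fails. By Lemmas \ref{Lmargin} and \ref{Lstrict} we may assume that $\dd\geq0$ on $M$, that $\dd>0$ for $r>r_0$, and that (\ref{strict}) holds. The boundary is still trapped, because the conformal factor is constant near it. Let $L$ be the length given by Proposition \ref{Pshield} for the end $\{r>r_0+3\}$. We shall not modify this end again.

Let $\Omega\subset M_{r_0+3}$ be a compact connected smooth domain which contains all points of $M_{r_0+3}$ within distance $2L+1$ of $\partial M\cup\{r\geq r_0\}$. Put $\Omega'=\Omega\cap M_{r_0+1}$. There is a smooth function $y$ on $M$ with $\nu(y)>0$ on $\partial M$ and with no critical point in $\Omega'$. Indeed, take a Morse function on $\Omega$ which equals the distance to $\partial\Omega$ near $\partial\Omega$. Then move its finitely many critical points into $\{r_0+2<r<r_0+3\}$ by a diffeomorphism supported in the interior of $\Omega$, and extend the result to $M$.

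For a large constant $\Lambda'$, the function $u=e^{\Lambda'y}$ satisfies
$$\Delta u>\big(|K|+(n-2)|E|\big)|du|\qquad\text{on }\Omega'.$$
Let $\varphi$ be a cutoff equal to $1$ near $\Omega'$, with compact support in $M_{r_0+2}$. We apply (\ref{conf}) with $w=-\lambda\varphi u$, where $\lambda>0$ is small. By (\ref{confmargin}), the new margin is positive on $\Omega'$. It stays positive on the compact set $\{r_0+1\leq r\leq r_0+2\}$, and it is unchanged for larger $r$. Since $\nu(w)<0$, each boundary component now has $\theta_+<0$ or $\theta_-<0$. We may also assume that $e^w\geq\frac12$.

Lemma \ref{Lext} now produces a complete data set without boundary in which $\dd$ can be negative only on $M_{r_0+3}\setminus\Omega$. A path from the end to this set has a final portion which stays in $M$ and starts on $\partial M\cup\{r\geq r_0\}$. Its length is therefore greater than $L$. This contradicts Proposition \ref{Pshield}.
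\end{proof}

\begin{remark}
Suppose that there are several Maxwell fields $(E_i,B_i)$, that all their contributions are subtracted in $\mu$ and $J$, and that $\mu\geq(|J|^2+\sum\varpi_i^2)^{1/2}$. Then $\E\geq(|\PP|^2+\sum Q_i^2)^{1/2}$. Indeed, after a constant rotation of the fields we may assume that $Q_i=0$ for $i\geq2$. Since $|E_i|^2+|B_i|^2\geq2B_i(v,E_i)$ for $|v|\leq1$, the proof of Lemma \ref{Lmargin} shows that $(g,K,E_1)$ has nonnegative margin.
\end{remark}

\section{Perspectives}

The main question left open is the equality case. It has been studied with spinors by Raulot \cite{R2}, for time-symmetric data in \cite{McC,Or}, and in dimension three by Hirsch and Zhang \cite{HZ}. For electrovacuum data with $Q\neq0$, one expects equality in (\ref{main}) to characterize the slices of Majumdar--Papapetrou spacetimes. The terms discarded in Theorem \ref{Tformula} point in this direction. A proof along these lines would need estimates for (\ref{S1})--(\ref{S2}) which are uniform as $\eta$ and $\kappa$ tend to zero, and ours are not.

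It would also be interesting to know whether a similar system can remove the spin assumption from the asymptotically anti-de Sitter results of \cite{R3}.

\end{document}
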